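# A short proof of the Achter–Pries theorem on elliptic factors of supersingular abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achter and Pries proved that the number of elliptic factors of a principally polarized supersingular abelian variety equals the superspecial rank of its $p$-divisible group. It is therefore at most the superspecial rank of its $p$-torsion. Their proof rests on Ogus's crystalline Torelli theorem. We replace that theorem by a count of homomorphisms and two shears of a product. A supplement shows that the inequality can be strict, which answers a question of Achter and Pries.

## 1. The theorem

Let $k$ be an algebraically closed field of characteristic $p>0$; we allow $p=2$. Fix a supersingular elliptic curve $E/k$ and put $I=E[p^\infty]$. An abelian variety is *supersingular* if it is isogenous to a power of $E$. This is equivalent to the definition by slopes [O1, Theorem 4.2].

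Let $(A,\lambda)$ be a principally polarized abelian variety of dimension $g\ge1$. A $p$-divisible subgroup $H\subset A[p^\infty]$ is *polarized* if the map from $H$ to its dual induced by $\lambda$ is an isomorphism. Polarized subgroup schemes of $A[p]$ are defined in the same way. Following [AP], define:

- $e(A)$, the largest $r$ such that $A\cong E_1\times\dots\times E_r\times A'$ as unpolarized abelian varieties, with each $E_i$ an elliptic curve;
- $\tilde s(A)$, the largest $r$ such that $A[p^\infty]$ has a polarized subgroup isomorphic to $I^r$;
- $s(A)$, the largest $r$ such that $A[p]$ has a polarized subgroup isomorphic to $E[p]^r$.

**Theorem 1** (Achter–Pries [AP, Propositions 4.2 and 4.4, and §4.2]).

(a) *If $A$ has $p$-rank $0$, then $e(A)\le\tilde s(A)\le s(A)$.*

(b) *If $A$ is supersingular, then $e(A)=\tilde s(A)$.*

### Previous proofs

Part (b) was suggested by Oort. Its content is that a splitting of $A[p^\infty]$ forces a splitting of $A$. Achter and Pries deduce this from Ogus's Torelli theorem for supersingular abelian varieties [Og, Theorem 6.2].

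They also sketch a second proof [AP, Remark 4.5]. It starts from an isogeny $E^g\to A$, applies elementary divisor theory over the noncommutative ring $\operatorname{End}(I)$, and lifts the resulting decomposition to $E^g$. The sketch treats only the $p$-part of the kernel, so it also needs the existence of such an isogeny of $p$-power degree. I know of no other proof of (b) in the literature.

The extreme case $\tilde s(A)=g$ is covered by Oort's theorem on superspecial abelian varieties [O2]. Yu [Y] recently gave simple proofs of that theorem and of the Deligne–Ogus–Shioda theorem on the uniqueness of products of supersingular elliptic curves.

In (a), a product decomposition of $A$ need not respect $\lambda$, so one must pass from direct summands to polarized subgroups. This step is left implicit in [AP]. For $A[p]$, Pries and Ulmer [PU, §5] identify $s(A)$ with the multiplicity of $E[p]$ as a summand, using the classification of polarized $\mathrm{BT}_1$ group schemes.

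### What is new

We prove Theorem 1 in full from the facts about the single curve $E$ listed below and general properties of isogenies and duality. The proof uses no Torelli theorem, strong approximation, class numbers, elementary divisors, or classification of group schemes. It does not use the theorems on superspecial varieties just mentioned.

The main step is Proposition 3, which splits off any prescribed supersingular factor and needs no polarization. Lemma 2 is the well-known supersingular case of Tate's theorem, and we include its short proof. The idea of using it to straighten a separable isogeny goes back, as I recall, to Oort's treatment of products of elliptic curves [O2]. The Hermitian form in Lemma 4 is also a standard tool; compare [LO, §6.1].

Section 3 is not needed for Theorem 1. It gives a negative answer to [AP, Question 4.6], which asks whether $e(A)=s(A)$ for all supersingular $A$. To my knowledge this answer has not been recorded.

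### Facts used

The following are classical; see [D] and [V, Chapters 13 and 42].

- **(F1)** $\operatorname{End}(E)$ is free of rank $4$ over $\mathbb Z$.
- **(F2)** Every supersingular elliptic curve over $k$ has $p$-divisible group isomorphic to $I$.
- **(F3)** $R=\operatorname{End}(I)$ is the maximal order of the quaternion division algebra over $\mathbb Q_p$. It is a local ring with residue field $R/\mathfrak m=\mathbb F_{p^2}$. The principal polarization of $E$ induces quaternion conjugation on $R$, and hence $c\mapsto c^p$ on $R/\mathfrak m$.

## 2. The proof

**Lemma 2.** *Let $B$ and $C$ be supersingular abelian varieties, and let $\ell$ be any prime, possibly $p$. Every homomorphism $B[\ell^\infty]\to C[\ell^\infty]$ agrees on $B[\ell]$ with some homomorphism $B\to C$.*

*Proof.* Put $H=\operatorname{Hom}(B,C)$ and $H_\ell=\operatorname{Hom}(B[\ell^\infty],C[\ell^\infty])$. They are free of the same rank $4\dim B\dim C$, over $\mathbb Z$ and $\mathbb Z_\ell$ respectively. Indeed, the ranks are additive and invariant under isogeny. For $B=C=E$ we have (F1), and $H_\ell$ is $M_2(\mathbb Z_\ell)$ or $R$.

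The map $H/\ell H\to H_\ell/\ell H_\ell$ is injective, because a homomorphism $B\to C$ that kills $B[\ell]$ is divisible by $\ell$. The two groups have the same finite order, so the map is surjective. ∎

For $\ell\ne p$, the $\ell$-divisible groups are powers of $\mathbb Q_\ell/\mathbb Z_\ell$. Every linear map $B[\ell]\to C[\ell]$ therefore comes from a homomorphism $B\to C$. In particular:

> $(*)$ For $\ell\ne p$, any nonzero point of $B[\ell]$ can be sent to any point of $C[\ell]$ by a homomorphism $B\to C$.

**Proposition 3.** *Let $A$ and $B$ be supersingular abelian varieties with $\dim B<\dim A$. If $B[p^\infty]$ is isomorphic to a direct summand of $A[p^\infty]$, then $A\cong B\times C$ for some abelian variety $C$.*

*Proof.* Apply Lemma 2 to the inclusion of the summand and to the projection onto it. This gives $i\colon B\to A$ and $q\colon A\to B$ such that $qi$ is the identity on $B[p]$. Thus $qi$ is an isogeny of degree prime to $p$.

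Let $C_0$ be the largest abelian subvariety of $\ker q$; it has dimension $\dim A-\dim B$. The kernel of
$$B\times C_0\to A,\qquad (b,c)\mapsto i(b)+c,$$
embeds in $\ker(qi)$ by the first projection. So this map is an isogeny of degree prime to $p$.

Among all abelian varieties $C$ and all isogenies $f\colon B\times C\to A$ of degree prime to $p$, choose a pair with $\deg f$ minimal. Then $C$ is nonzero and supersingular. Suppose $\deg f>1$. The kernel of $f$ is étale, so it contains a point $(P,Q)$ of prime order $\ell\ne p$. We are free to compose $f$ with automorphisms of $B\times C$.

If $Q=0$, then $P\ne0$, and $(*)$ gives $\varphi\colon B\to C$ with $\varphi(P)\ne0$. Using the shear $(b,c)\mapsto(b,c+\varphi(b))$, we may therefore assume $Q\ne0$.

Now $(*)$ gives $\psi\colon C\to B$ with $\psi(Q)=P$. Using the shear $(b,c)\mapsto(b-\psi(c),c)$, we may also assume $P=0$.

Then $f$ factors through an isogeny $B\times(C/\langle Q\rangle)\to A$ of degree $(\deg f)/\ell$, contrary to minimality. Hence $f$ is an isomorphism. ∎

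**Lemma 4.** *For any principally polarized $A$, the number $\tilde s(A)$ is the largest $r$ such that $I^r$ is a direct summand of $X=A[p^\infty]$.*

*Proof.* Identify $X$ and $I^r$ with their duals by means of the principal polarizations. Each $z\colon I^r\to X$ then has a dual $z^\dagger\colon X\to I^r$, and every map $X\to I^r$ arises in this way. By definition, an embedding $z$ has polarized image exactly when $z^\dagger z$ is invertible. Whenever $z^\dagger z$ is invertible, $(z^\dagger z)^{-1}z^\dagger$ is a retraction of $z$. So a polarized copy of $I^r$ is a summand.

Conversely, suppose $I^r$ is a summand. The right $R$-module $L=\operatorname{Hom}(I,X)$ carries the Hermitian form $(x,y)\mapsto x^\dagger y\in R$. By (F3), this reduces to a Hermitian form on the $\mathbb F_{p^2}$-vector space $L/L\mathfrak m$. The $r$ inclusions and projections give $x_j,y_i\in L$ with $y_i^\dagger x_j=\delta_{ij}$. Hence the reduced form has rank at least $r$.

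A Hermitian form over $\mathbb F_{p^2}$ has an orthogonal basis, also when $p=2$. Lift $r$ orthogonal nonisotropic vectors to $z_1,\dots,z_r\in L$, and put $z=(z_1,\dots,z_r)\colon I^r\to X$. The matrix $z^\dagger z\in M_r(R)$ is invertible modulo $\mathfrak m$, hence invertible. So $z$ is an embedding with polarized image. ∎

**Proof of Theorem 1.** (a) If $A$ has $p$-rank $0$, its elliptic factors are supersingular. By (F2), $I^{e(A)}$ is a summand of $A[p^\infty]$, and Lemma 4 gives $e(A)\le\tilde s(A)$. The $p$-torsion of a polarized copy of $I^r$ is a polarized copy of $E[p]^r$, so $\tilde s(A)\le s(A)$.

(b) Put $r=\tilde s(A)$, so that $I^r$ is a summand of $A[p^\infty]$. If $r<g$, Proposition 3 gives $A\cong E^r\times C$. If $r=g$, it gives $A\cong E^{g-1}\times C$, where $C$ is an elliptic curve. In both cases $e(A)\ge r$, and (a) gives equality. ∎

## 3. Supplement: the inequality can be strict

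**Theorem 5.** *For every $p$ and every $g\ge3$, there is a principally polarized supersingular abelian variety $A/k$ of dimension $g$ with $e(A)=\tilde s(A)=0$ and $s(A)=g-3$.*

Thus both parts of [AP, Question 4.6] have a negative answer in every dimension $g\ge4$. The construction is modelled on the description of supersingular threefolds by a Fermat curve [LO, §9.4]. For related work on supersingular fourfolds, see [IKY].

*Proof.* We use covariant Dieudonné modules. Let $W=W(k)$, with Frobenius $\sigma$. For $a,b\in W[1/p]^g$, write $a^{(j)}=\sigma^j(a)$ and $a\cdot b=\sum a_ib_i$. All congruences are modulo $p$.

The module of $E^g$, with its product polarization, is $W^g\times W^g$ with
$$F(a,b)=(pb^{(1)},a^{(1)}),\qquad V(a,b)=(pb^{(-1)},a^{(-1)}),$$
$$\langle(a,b),(a',b')\rangle=\delta\,(a\cdot b'-b\cdot a'),$$
for a suitable unit $\delta\in W$.

**Step 1: a parameter.** Choose $t\in W^g$ such that:

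1. $t\cdot t^{(1)}\equiv0$;
2. $t\cdot t^{(3)}\not\equiv0$;
3. the coordinates of $t$ modulo $p$ are linearly independent over $\mathbb F_{p^2}$.

To see that this is possible, note that (1) defines the Fermat hypersurface $\sum t_i^{p+1}=0$ in $\mathbb P^{g-1}_k$. As $g\ge3$, it is irreducible and lies in no hyperplane. Condition (3) removes finitely many hyperplanes.

Condition (2) is open, and it holds somewhere on the hypersurface. Indeed, take $(t_i^{p+1})_i=(1,u,-1-u,0,\dots,0)$ with $u\in k$, and put $n=p^2-p+1$, which is odd. Then
$$\sum t_i^{p^3+1}=1+u^n-(1+u)^n.$$
This is a nonzero polynomial in $u$, since its linear coefficient is $-n=-1$.

**Step 2: the variety.** Consider the mutually dual lattices
$$\Lambda=\{a\in W^g: a\cdot t\equiv0\},\qquad \Lambda^*=W^g+Wp^{-1}t.$$
The lattice $M=\Lambda\times\Lambda^*$ is self-dual. It is stable under $F$ and $V$, because $t^{(\pm1)}\in\Lambda$ by (1). So $M$ is the Dieudonné module of an abelian variety $A$ related to $E^g$ by a $p$-power quasi-isogeny. By self-duality, the product polarization induces a principal polarization on $A$.

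**Step 3: $e(A)=\tilde s(A)=0$.** Suppose $(a,b)\in M$ satisfies $F(a,b)=V(a,b)$. Then $a$ and $b$ are fixed by $\sigma^2$, so $a$ and $pb$ reduce to vectors in $\mathbb F_{p^2}^g$. The first reduction is orthogonal to $t$, and the second is proportional to $t$. By (3), both vanish.

Thus $(a,b)\in pW^g\times W^g$, and any two such elements pair to zero modulo $p$. The module of any copy of $I^r$ is spanned by elements on which $F=V$, so it is not polarized if $r\geq1$. Hence $\tilde s(A)=0$, and $e(A)=0$ by Theorem 1.

**Step 4: $s(A)=g-3$.** Put $\overline M=M/pM$ and $w=(0,p^{-1}t)$. Consider the two triples
$$Fw=(t^{(1)},0),\qquad Vw=(t^{(-1)},0),\qquad F^3w=(pt^{(3)},0);$$
$$V^2w=(0,t^{(-2)}),\qquad F^2w=(0,t^{(2)}),\qquad w=(0,p^{-1}t).$$
Each triple is isotropic. By (1) and (2), the matrix pairing the first with the second is, modulo $p$, upper triangular with nonzero diagonal. So the six vectors span a nondegenerate subspace $U\subset\overline M$ of dimension $6$.

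Since $W^g/\Lambda\cong k$, the image of $pW^g\times0$ in $\overline M$ is the line spanned by $F^3w$. This line contains $V^3w$. Moreover, $F^4w=0$ and $FV=VF=0$ in $\overline M$. Hence $U$ is stable under $F$ and $V$. So is $N=U^\perp$, and $\overline M=U\oplus N$.

The formula $F^2(a,b)=(pa^{(2)},pb^{(2)})$ shows that $F^2\overline M$ is spanned by $F^3w$ and $F^2w$. Therefore $F^2N\subset U\cap N=0$. Similarly $V^2N=0$.

On $\overline M$, and so on its summand $N$, we have $\ker F=\operatorname{im}V$ and $\ker V=\operatorname{im}F$. It follows that $FN=VN$, and that $F$ and $V$ both induce bijections $N/FN\to FN$. By Lang's theorem, the $\sigma^2$-linear bijection $V^{-1}F$ of $N/FN$ has a basis of fixed vectors. Lift these to elements $x_j\in N$. Then $Fx_j=Vx_j$, and the $x_j,Fx_j$ form a basis of $N$. So $N$ is the module of a polarized copy of $E[p]^{g-3}$.

Finally, $U$ is indecomposable, because $F$ and $V$ are nilpotent and $U/(FU+VU)$ has dimension one. By the Krull–Schmidt theorem, $E[p]^{g-2}$ is not a summand of $A[p]$. Polarized subgroups are summands, so $s(A)=g-3$. ∎

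The same examples recover the list of possible superspecial ranks.

**Corollary 6** ([AP, Proposition 3.12]). *The values of $s$ on principally polarized supersingular abelian varieties of dimension $g\ge2$ are exactly $0,1,\dots,g-2$ and $g$.*

*Proof.* The orthogonal complement of a polarized $E[p]^{g-1}$ has a two-dimensional Dieudonné module, on which $F^2=V^2=0$. As in Step 4, the complement is $E[p]$. So $s=g-1$ is impossible.

If $r$ is in the list, write $g-r$ as a possibly empty sum of $2$s and $3$s. For each $2$, take a principally polarized supersingular surface of $a$-number one; these exist by [MB]. For each $3$, take the threefold of Theorem 5. All these varieties have indecomposable $p$-torsion. By Krull–Schmidt, their product with $E^r$ has $s=r$. ∎
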